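\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathscr O}
\newcommand{\Tan}{\mathrm T}
\newcommand{\pthroot}[1]{\sqrt[p]{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonruled Complete Intersections by a Degree Count}
\author{Claude}
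\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Braune's nonruledness theorem for very general complex complete intersections, under its original hypotheses.
Like Koll\'ar and Braune, we specialize to an inseparable cover in characteristic $p$.
We then count degrees on the generic curve of a hypothetical ruling.
The contribution of the singular points is controlled by one application of the Leibniz rule, which replaces the Morse lemma, the blowup and the extension of differential forms in the original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $Y$ be a variety over an algebraically closed field.
One calls $Y$ \emph{ruled} if there is a birational map $T\times\P^1\dashrightarrow Y$ for some variety $T$, and \emph{separably uniruled} if there is such a map that is merely dominant, generically finite and separable.
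Rational varieties of positive dimension are ruled.

This paper concerns the ruledness of smooth complete intersections of positive dimension and multi-degree $(d_1,\dotsc,d_c)$ in $\P^N_\CC$.
Those with $\sum d_i\ge N+1$ carry a nonzero canonical form, so are not ruled.
The others are Fano, hence covered by rational curves, and a subtler obstruction is needed.

Koll\'ar \cite{Kollar1995} found one for hypersurfaces.
Using a degeneration of Mori's \cite[Example 4.3]{Mori1975}, he specialized to an inseparable cyclic cover in characteristic $p$, resolved its isolated singularities, and exhibited a big invertible sheaf of differential forms on the resolution.
Cheltsov and Wotzlaw \cite{CW04} and Chatzistamatiou and Levine \cite{CL17} treated complete intersections by degenerating one of the equations in this way.

Braune \cite{Braune19} degenerated all the equations at once.
His result involves a prime number $p$ and a finite set $\mathscr E$ of exceptional pairs.
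For odd $p$, this set consists of
\begin{gather*}
(1,2),\ (2,3),\ (2,4),\ (3,4),\ (3,5),\ (4,5),\\
(4,6),\ (4,7),\ (5,7),\ (5,8),\ (6,9),\ (7,11).
\end{gather*}
For $p=2$, it consists of these pairs together with
\begin{equation*}
(1,3),\ (2,5),\ (3,6),\ (4,8),\ (5,9),\ (6,10),\ (7,12),\ (8,13).
\end{equation*}

\begin{theorem}[Braune]
\label{main}
Given positive integers $N,d_1,\dotsc,d_c$, write $d_i=pa_i+r_i$ with $0\le r_i<p$. Assume that
\begin{enumerate}
\item $c\le\frac12N-1$, $c\le\frac13N+1$ and $(c,N-c)\notin\mathscr E$;
\item $d_i\ge p$ for all $i$; and
\item $\sum_{i=1}^c(d_i-r_i)>\frac p{p+1}(N+1)$.
\end{enumerate}
Then the very general complete intersection of multi-degree $(d_1,\dotsc,d_c)$ in $\P^N_\CC$ is not ruled.
\end{theorem}

\begin{corollary}[Braune]
The same conclusion holds if $c<N$, all $d_i\ge2$, and $\sum d_i\ge\frac23N+c+1$.
\end{corollary}

\begin{proof}
Only the Fano case $\sum d_i\le N$ needs an argument. There $N\ge 3c+3$.
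No pair $(e,n)\in\mathscr E$ has $n\ge2e+3$, so (1) holds.
For $p=2$ we also have (2), and $\sum(d_i-r_i)\ge\frac23N+1$ gives (3).
\end{proof}

Theorem \ref{main} is deduced from a statement about the cover $X[\pthroot s]\to X$ obtained by extracting $p$th roots of the components of a section $s$ (Construction \ref{cover}).
We write $F_X$ for the absolute Frobenius morphism of $X$.

\begin{theorem}[Braune]
\label{covers}
Let $X$ be a smooth proper variety of dimension $n$ over an algebraically closed field of characteristic $p$.
Consider a locally free sheaf $E$ of rank $e\ge1$ on $X$ and a finite-dimensional subspace $W\subseteq\Gamma(X,F_X^*E)$. Assume that
\begin{enumerate}
\item $e\le n-1$, $e\le\frac12(n+3)$ and $(e,n)\notin\mathscr E$;
\item $W$ surjects onto $F_X^*E/\mathfrak m_x^3F_X^*E$ for each closed point $x\in X$; and
\item $Q:=\omega_X\otimes(\det E)^{\otimes p}$ is big.
\end{enumerate}
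Then, for general $s\in W$, the scheme $X[\pthroot s]$ is a normal variety that is not separably uniruled.
\end{theorem}

The difficulty in Theorem \ref{covers} is that the singularities of the cover need not be isolated, and no resolution is at hand.
To deal with them, Braune develops the theory of second-order Thom-Boardman loci in characteristic $p$ (see also \cite{Braune19b}).
He puts $s$ in a formal normal form by a Morse lemma with parameters, which rests on finite determinacy and versal unfoldings.
He then blows up the singular locus, shows by descent from completed local rings that $Q$ embeds in a sheaf of forms modulo torsion, and extends Koll\'ar's criterion to singular varieties.

We know of no other proof.
The generalization by Braune and Yoshino \cite{BY22} invokes Braune's embedding of $Q$.
Fiammengo \cite{Fiammengo26} has recently improved the bound for hypersurfaces, working on Koll\'ar's resolution.
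Stable irrationality is known in much larger ranges \cite{NO22,LZ25}, but it does not imply nonruledness.

We prove both theorems without using normal forms or modifying the cover.
Differentiating $s$ gives a map $\nabla s:\Tan_X\to F_X^*E$.
Suppose that the cover is separably uniruled, and let $\gamma:\P^1_L\to X$ be the generic curve of the uniruling.
Let $K$ and $C$ be the kernel and cokernel of $\gamma^*\nabla s$.
Moving the curve produces a globally generated subsheaf $I\subseteq K$ of full rank, so that
\begin{equation*}
0\le\deg I=-\deg\gamma^*Q+\deg C-\deg(K/I).
\end{equation*}
The singularities of the cover enter through the torsion sheaf $C$.
Our main observation, Lemma \ref{key}, is that the Hessian of $s$ makes each stalk of $C$ a quotient of the corresponding stalk of $K/I$.
Hence $\deg\gamma^*Q\le0$, which is impossible when $Q$ is big.

This comparison of torsion sheaves is the new ingredient.
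When $C=0$, the degree count is a dual form of Koll\'ar's argument \cite[Lemma 7]{Kollar1995}.
The covers, the shape of the degeneration and the condition that we impose on $s$ are taken from \cite{Braune19}.
The codimensions in Section \ref{sec-general} are special cases of those found there, and we compute them directly.
In Section \ref{sec-ci} we lift the equations so that a single specialization suffices, whatever the remainders $r_i$.
Apart from textbook facts, the only result we quote is Matsusaka's theorem that ruledness specializes.

\section{The Hessian along a valuation}

Throughout the first three sections, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth variety of dimension $n$ over $k$.
We fix a locally free sheaf $E$ on $X$ whose rank $e$ satisfies $1\le e<n$.

By a \textbf{chart} we mean an affine open subset $U\subseteq X$, together with a basis of $E|_U$ and functions $x_1,\dotsc,x_n$ whose differentials form a basis of $\Omega_U$.
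The dual basis of $\Tan_U$ is written $\partial_1,\dotsc,\partial_n$.
On a chart, a section $s\in\Gamma(X,F_X^*E)$ is a tuple of functions $(f_1,\dotsc,f_e)$, with Jacobian and Hessian matrices
\begin{equation}
\label{matrices}
A=(\partial_jf_i)_{i,j}
\qquad\text{and}\qquad
H_i=(\partial_l\partial_jf_i)_{j,l}\quad(i=1,\dotsc,e).
\end{equation}

\begin{construction}
\label{cover}
If $(g_{ij})$ is a transition matrix of $E$, the corresponding transition matrix of $F_X^*E$ is $(g_{ij}^p)$.
Therefore the schemes
\begin{equation*}
\{y_1^p=f_1,\ \dotsc,\ y_e^p=f_e\}\subseteq U\times\A^e
\end{equation*}
glue to a subscheme $X[\pthroot s]$ of the total space of $E$, called the \textbf{inseparable cover} associated with $s$.
Since derivations kill the $g_{ij}^p$, the matrices $A$ glue to an $\O_X$-linear map
\begin{equation*}
\nabla s:\Tan_X\to F_X^*E.
\end{equation*}
\end{construction}

\begin{definition}
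\label{mild}
Consider an $e\times n$ matrix $A$ and $n\times n$ matrices $H_1,\dotsc,H_e$ over a field.
The tuple $(A,H_1,\dotsc,H_e)$ is \textbf{mild} if either
\begin{enumerate}
\item $\rank A=e$; or
\item $\rank A=e-1$ and the bilinear form $\sum\lambda_iH_i$ has rank at least 3 on $\ker A$, where $\lambda$ is a nonzero row vector with $\lambda A=0$.
\end{enumerate}
Note that $\lambda$ is unique up to scaling, and that mildness is insensitive to field extensions.
The section $s$ is \textbf{mild} if $X$ can be covered by charts on which the matrices (\ref{matrices}) form a mild tuple at every point, closed or not.
\end{definition}

\begin{remark}
In the notation of \cite{Braune19}, mildness is the condition $\Sigma^2(s)=\Sigma^{1,n-e-1}(s)=\varnothing$, and the form in (2) is the second intrinsic derivative of Porteous \cite{Porteous71}.
We will not need its independence of the chart.
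\end{remark}

Let $\gamma:P\to X$ be a morphism of $k$-schemes.
A $k$-derivation $D$ of $\O_P$ defines a map $\gamma^*\Omega_X\to\Omega_{P/k}\to\O_P$, that is, a section of $\gamma^*\Tan_X$.
We denote this section by $\gamma_*D$.
Over a chart it is the vector $(Dx_1,\dotsc,Dx_n)$, and the chain rule reads
\begin{equation}
\label{chain}
Dg=\sum_l(\partial_lg)\,Dx_l\qquad\text{for } g\in\Gamma(U,\O_X).
\end{equation}
Here and below, functions on $U$ and their pullbacks are denoted by the same symbol.

\begin{lemma}
\label{key}
Let $s$ be a mild section.
Let $R$ be a discrete valuation ring containing $k$, and let $\gamma:\Spec R\to X$ be a $k$-morphism.
Let $K$ and $C$ be the kernel and cokernel of $\gamma^*\nabla s$, and assume that $C$ has finite length.
Let $I\subseteq K$ be a submodule generated by elements of the form $\gamma_*D$, with $D$ a $k$-derivation of $R$.
Then $C$ is a quotient of $K/I$.
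\end{lemma}

\begin{proof}
The morphism $\gamma$ factors through one of the charts of Definition \ref{mild}, so $\gamma^*\nabla s$ is the map $A:R^n\to R^e$.
Let a bar denote reduction modulo the maximal ideal of $R$.
We may assume that $C\ne0$.
Then $\bar A$ has rank $e-1$ by mildness, so $C\cong R/\mathfrak a$ for a proper ideal $\mathfrak a$.
Lift the surjection $R^e\to R/\mathfrak a$ to a row vector $\lambda:R^e\to R$.
The entries of $\lambda A$ lie in $\mathfrak a$, and we have $\bar\lambda\ne0$ and $\bar\lambda\bar A=0$.
Let $H$ be the bilinear form $\sum\lambda_iH_i$ on $R^n$.

Let $\xi\in K$ and let $D$ be a $k$-derivation of $R$.
Apply $D$ to the equation $A\xi=0$, and multiply the result by $\lambda$.
By the Leibniz rule and (\ref{chain}),
\begin{equation*}
0=\sum_{i,j,l}\lambda_i(\partial_l\partial_jf_i)\,\xi_j\,Dx_l+\lambda A\,(D\xi)
=H(\xi,\gamma_*D)+\lambda A\,(D\xi).
\end{equation*}
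The last term lies in $\mathfrak a$. Hence $H(\xi,I)\subseteq\mathfrak a$, and $H(\xi,-)$ induces a map $K/I\to R/\mathfrak a$.

It remains to choose $\xi$ so that this map is surjective.
The image of $A$ is free of rank $e$, so $K$ is a direct summand of $R^n$ of rank $n-e$.
Its reduction $\bar K$ is therefore a hyperplane in $\ker\bar A$.
By mildness, $\bar H$ has rank at least 3 on $\ker\bar A$.
Restricting to a hyperplane deletes one row and one column of a matrix for this form, so $\bar H$ is nonzero on $\bar K$.
Thus there exist $\xi,\eta\in K$ such that $H(\xi,\eta)$ is a unit, as required.
\end{proof}

\section{Critical points of general sections}
\label{sec-general}

Let $\delta:=n-e\ge1$.
Let $b:=\binom\delta2$ if $p\ne2$, and $b:=\binom{\delta-1}2$ if $p=2$.

\begin{remark}
Hypothesis (1) of Theorem \ref{covers} amounts to
\begin{equation}
\label{numerical}
e\le\delta+3\qquad\text{and}\qquad e\le b.
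\end{equation}
Indeed, the first inequality is equivalent to $e\le\frac12(n+3)$.
The values of $e$ with $b<e\le\delta+3$ are listed below, and the resulting pairs $(e,e+\delta)$ are exactly the elements of $\mathscr E$.
\begin{center}
\medskip
\begin{tabular}{c|cccccc}
$\delta$ & 1 & 2 & 3 & 4 & 5 & $\ge6$\\ \hline
$p\ne2$ & 1--4 & 2--5 & 4--6 & 7 & none & none\\
$p=2$ & 1--4 & 1--5 & 2--6 & 4--7 & 7--8 & none
\end{tabular}
\medskip
\end{center}
\end{remark}

\begin{proposition}
\label{general}
Assume hypotheses (1) and (2) of Theorem \ref{covers}.
Then a general section $s\in W$ is mild, and $\nabla s$ is surjective outside a closed subset of codimension at least 2.
\end{proposition}

\begin{proof}
Let $S_m$ be the space of Hessian matrices of quadratic forms in $m$ variables over $k$.
It consists of all symmetric matrices if $p\ne2$, and of all alternating matrices if $p=2$.
Let $J$ be the affine space of tuples $(A,H_1,\dotsc,H_e)$, where $A$ is an $e\times n$ matrix and $H_i\in S_n$.
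Recall that the locus $\rank A\le e-r$ has codimension $r(\delta+r)$ if $0\le r\le e$, and is empty if $r>e$.

We claim that the tuples that are not mild lie in a closed subset of $J$ of codimension greater than $n=\delta+e$.
Those with $\rank A\le e-2$ have codimension at least $2(\delta+2)$, which exceeds $n$ by (\ref{numerical}).
The others form a closed subset of the stratum $\rank A=e-1$, and this stratum has codimension $\delta+1$.
For fixed $A$ of rank $e-1$, a basis of $\ker A$ and a choice of $\lambda$ give a surjective linear map
\begin{equation*}
S_n^{\oplus e}\to S_{\delta+1},\qquad
(H_1,\dotsc,H_e)\mapsto\Big(\sum\lambda_iH_i\Big)\Big|_{\ker A}.
\end{equation*}
An element of $S_{\delta+1}$ of rank at most 2 is pulled back from a two-dimensional quotient of $k^{\delta+1}$, and such quotients depend on $2(\delta-1)$ parameters.
These elements therefore have codimension at least
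\begin{equation*}
\dim S_{\delta+1}-2(\delta-1)-\dim S_2=b.
\end{equation*}
The claim follows, since $\delta+1+b>n$ by (\ref{numerical}).

Now cover $X$ by finitely many charts, and let $U$ be one of them.
Evaluating the matrices (\ref{matrices}) defines a morphism $\varphi:W\times U\to J$.
At a closed point $x\in U$, these matrices depend only on the $f_i$ modulo $\mathfrak m_x^3$.
By hypothesis (2), the $f_i$ can be made congruent modulo $\mathfrak m_x^3$ to arbitrary polynomials of degree at most 2 in the functions $x_j-x_j(x)$.
So $\varphi(-,x):W\to J$ is a surjective linear map.

Consequently, if $B\subseteq J$ is closed of codimension at least $q$, then $\dim\varphi^{-1}B\le\dim W+n-q$.
The fiber of $\varphi^{-1}B$ over a general $s\in W$ thus has dimension at most $n-q$, and is empty if $q>n$.
Apply this to the closed subset given by the claim, and to the locus $\rank A<e$, which has codimension $\delta+1\ge2$.
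\end{proof}

\section{Nonruled inseparable covers}

Suppose now that $X$ is proper and that $Q=\omega_X\otimes(\det E)^{\otimes p}$ is big.

\begin{proposition}
\label{not-uniruled}
Let $s\in\Gamma(X,F_X^*E)$ be a mild section such that $\nabla s$ is surjective outside a closed subset of codimension at least 2.
Then $Y:=X[\pthroot s]$ is a normal variety that is not separably uniruled.
\end{proposition}

\begin{proof}
The morphism $Y\to X$ is a finite flat homeomorphism, so $Y$ is irreducible and Cohen-Macaulay.
Because $d(y_i^p-f_i)=-df_i$, the Jacobian criterion shows that $Y$ is smooth over the locus where $\nabla s$ is surjective.
By Serre's criterion $Y$ is normal, hence integral.
In terms of any chart, its function field is
\begin{equation}
\label{field}
k(Y)=k(X)[y_1,\dotsc,y_e]/\langle y_1^p-f_1,\dotsc,y_e^p-f_e\rangle.
\end{equation}

Suppose that $Y$ is separably uniruled.
Then there is a finite separable extension $k(Y)\subseteq L(t)$, where $L$ is the function field of a $k$-variety of dimension $n-1$ and $t$ is an indeterminate.
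Let $P:=\P^1_L$.
Since $X$ is proper, the inclusion $k(X)\subseteq L(t)$ comes from a $k$-morphism $\gamma:P\to X$.
Define $K$ and $C$ by the exact sequence
\begin{equation}
\label{four-term}
0\longrightarrow K\longrightarrow\gamma^*\Tan_X
\xrightarrow{\ \gamma^*\nabla s\ }\gamma^*F_X^*E
\longrightarrow C\longrightarrow0.
\end{equation}
The sheaf $C$ is torsion, as $\gamma$ maps the generic point of $P$ to that of $X$.

\smallskip
\emph{Step 1: sections of $K$.}
Choose a separating transcendence basis $u_1,\dotsc,u_{n-1}$ of $L$ over $k$, and put $u_n:=t$.
The derivations $D_j:=\partial/\partial u_j$ form a basis of the $L(t)$-vector space of $k$-derivations of $L(t)$.
Each of them preserves $L[t]$ and $L[t^{-1}]$, so is a derivation of $\O_P$.
We obtain global sections $\gamma_*D_j$ of $\gamma^*\Tan_X$.
By (\ref{chain}), the image of $\gamma_*D_j$ in $\gamma^*F_X^*E$ has components $D_jf_i=D_j(y_i^p)=0$.
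Hence these sections generate a subsheaf $I\subseteq K$.

\smallskip
\emph{Step 2: the quotient $K/I$ is torsion.}
An element of the generic stalk of $K$ is a $k$-derivation $k(X)\to L(t)$ that kills $f_1,\dotsc,f_e$.
By (\ref{field}), it extends to a derivation $k(Y)\to L(t)$ that kills $y_1,\dotsc,y_e$.
By separability, it extends further to a derivation of $L(t)$.
The latter is an $L(t)$-linear combination of the $D_j$, so the element we started with lies in the generic stalk of $I$.

\smallskip
\emph{Step 3: degrees.}
The degree of a coherent torsion sheaf $M$ on $P$ is $\sum_z[\kappa(z):L]\length M_z$, the sum being over closed points.
Lemma \ref{key}, applied to each local ring $\O_{P,z}$, therefore gives $\deg C\le\deg(K/I)$.
The sheaf $I$ is locally free and globally generated, so $\deg I\ge0$.
Using (\ref{four-term}) and $\det F_X^*E=(\det E)^{\otimes p}$, we find
\begin{equation*}
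0\le\deg I=\deg K-\deg(K/I)
=-\deg\gamma^*Q+\deg C-\deg(K/I)\le-\deg\gamma^*Q.
\end{equation*}

It follows that $\dim_L\Gamma(P,\gamma^*Q^{\otimes m})\le1$ for all $m\ge1$.
So the ratio of any two nonzero global sections of $Q^{\otimes m}$ lies in the subfield $L\subset L(t)$, which has transcendence degree $n-1$ over $k$.
But $Q$ is big, so for some $m$ these ratios generate a field of transcendence degree $n$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Combine Propositions \ref{general} and \ref{not-uniruled}.
\end{proof}

\section{Nonruled complete intersections}
\label{sec-ci}

We return to characteristic zero by means of the following result.

\begin{theorem}[{Matsusaka \cite[p.~233]{Matsusaka68}; see \cite[Theorem IV.1.6]{Kollar1996}}]
\label{matsusaka}
Let $R$ be an excellent discrete valuation ring with algebraically closed residue field.
Let $Z$ be a normal integral scheme, flat and proper over $R$.
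If the geometric generic fiber of $Z$ is a ruled variety, then every irreducible component of the special fiber, with its reduced structure, is ruled.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k:=\overline{\mathbf F}_p$.
Let $R$ be the ring of Witt vectors of $k$.
It is a complete, hence excellent, discrete valuation ring of characteristic zero with $R/pR=k$, and it has the cardinality of the continuum.
Let $\Lambda$ be an algebraic closure of $\Frac R$.

\smallskip
\emph{Step 1: the special fiber.}
By Bertini's theorem, there are forms $g_1,\dotsc,g_c$ of degrees $a_1,\dotsc,a_c\ge1$ that cut out a smooth variety $X\subset\P^N_k$ of dimension $n:=N-c$, not contained in the hyperplane $x_0=0$.
Let $E:=\bigoplus\O_X(a_i)$, so that $F_X^*E=\bigoplus\O_X(pa_i)$.
Let $W\subseteq\Gamma(X,F_X^*E)$ consist of the restrictions of tuples of forms of degrees $pa_1,\dotsc,pa_c$.

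The hypotheses of Theorem \ref{covers} hold with $e=c$.
The first follows from hypothesis (1) of Theorem \ref{main}, and the second holds because $pa_i\ge2$.
As for the third, adjunction gives
\begin{equation*}
Q=\O_X\Big((p+1)\sum a_i-N-1\Big),
\end{equation*}
which is ample by hypothesis (3) of Theorem \ref{main}.
So there are forms $f_i$ of degree $pa_i$ such that, for $s=(f_1,\dotsc,f_c)$, the cover $Y:=X[\pthroot s]$ is a variety that is not ruled.
From now on we set $x_0=1$ and regard $f_i$ and $g_i$ as polynomials in $x_1,\dotsc,x_N$.

\smallskip
\emph{Step 2: the generic fiber.}
Lift $g_i$ to a polynomial $\tilde g_i$ over $R$ of degree at most $a_i$.
Since $pa_i\le d_i$, we may lift $f_i$ to a polynomial $\tilde f_i$ over $R$ of degree at most $d_i$.
Each coefficient of $\tilde f_i$ can be chosen freely in an uncountable residue class.
Choosing them one at a time, we arrange that the coefficients of the polynomials
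\begin{equation*}
h_i:=\tilde g_i^{\,p}-p^p\tilde f_i\qquad(i=1,\dotsc,c),
\end{equation*}
one for each $i$ and each monomial of degree at most $d_i$, are algebraically independent over $\Q$.
The homogenizations of the $h_i$ then define a smooth, geometrically integral complete intersection $V\subset\P^N_{\Frac R}$ of multi-degree $(d_1,\dotsc,d_c)$.

\smallskip
\emph{Step 3: specialization.}
Consider the affine scheme
\begin{equation*}
Z':=\{\,y_i^p=\tilde f_i,\ \ py_i=\tilde g_i\ \text{ for }i=1,\dotsc,c\,\}\subseteq\A^{N+c}_R.
\end{equation*}
Eliminating the $y_i$ identifies its generic fiber with $V\cap\A^N$.
Its special fiber is the dense open subset of $Y$ that lies over $X\cap\A^N$.
At its generic point $\zeta$, this fiber is smooth of codimension $2c$ in $\A^{N+c}_k$.
The Jacobian matrix of the $2c$ equations thus has full rank at $\zeta$, so $Z'$ is smooth over $R$ there.

Let $Z''\subseteq Z'$ be a connected affine neighborhood of $\zeta$ that is smooth over $R$.
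It is regular and integral, and its generic fiber is nonempty by flatness.
Let $Z$ be the normalization of a projective closure of $Z''$ over $R$.
Then $Z$ contains $Z''$ as a dense open subset.
So the geometric generic fiber of $Z$ is a variety birational to $V_\Lambda$, and the special fiber of $Z$ has a component birational to $Y$.
By Theorem \ref{matsusaka}, the variety $V_\Lambda$ is not ruled.

Finally, let $V'\subset\P^N_\CC$ be defined by forms of degrees $d_1,\dotsc,d_c$ whose coefficients are algebraically independent over $\Q$.
This condition excludes only countably many hypersurfaces in the space of coefficients.
The fields $\Lambda$ and $\CC$ are algebraically closed, and the transcendence degree of each over $\Q$ is the cardinality of the continuum.
Hence some isomorphism $\Lambda\cong\CC$ carries the equations of $V$ to those of $V'$.
Therefore $V'$ is not ruled.
\end{proof}

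\end{document}
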